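\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}

\newcounter{blk}[section]
\renewcommand{\theblk}{\thesection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\noindent\refstepcounter{blk}\theblk.\ }
\newenvironment{stat}[1]{\textbf{#1:}\ \itshape}{\par\medskip}

\begin{document}

\title{Higher localic isotropy of toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Henry attached a localic isotropy group to every Grothendieck topos, used its locally positive part to factor geometric morphisms, and asked whether the quotient by the whole group can again have non-trivial isotropy. We show that it can be arbitrary: every topos is the quotient of some topos by its full localic isotropy group, and is even the $\alpha$-th iterated quotient of some topos, for any prescribed ordinal $\alpha$. Iterating until the process stops gives an orthogonal factorization system whose right class consists of the completely anisotropic morphisms. We also prove that the quotients by compact isotropy actions are exactly the separated hyperconnected morphisms.
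\end{abstract}

\tableofcontents

\section{Introduction}

J.~Funk, P.~Hofstra and B.~Steinberg discovered in \cite{FHS} that a Grothendieck topos $\Ecal$ contains a canonical group acting on all of its objects. S.~Henry showed in \cite{H} that this ``\'etale'' isotropy group is the group of points of a localic group $I_\Ecal$, which has a relative version $I_{\Ecal/\Tcal}$ for each geometric morphism $\Ecal\to\Tcal$. Whenever a localic group $G$ maps to $I_\Ecal$, the objects on which it acts trivially form a topos $\Ecal_G$, called an isotropy quotient of $\Ecal$.

The main results of \cite{H} concern locally positive (overt) groups. The quotients by such groups are the connected atomic morphisms, and every morphism factors uniquely as a connected atomic one followed by an \emph{essentially anisotropic} one, for which the locally positive part $I^+_{\Ecal/\Tcal}$ of the isotropy group is trivial. This factorization is not orthogonal. It is left open in \cite[4.12]{H} whether there is a factorization system for the \emph{completely anisotropic} morphisms, those for which $I_{\Ecal/\Tcal}$ itself is trivial. The obstacle is the open problem \cite[5.5]{H}: can the quotient $D(\Ecal)$ of $\Ecal$ by the whole of $I_\Ecal$ have non-trivial isotropy?

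\bigskip

The purpose of this paper is to remove the hypothesis of local positivity. In section \ref{SecFact} we prove that \emph{the completely anisotropic morphisms are the right class of an orthogonal factorization system} (theorem \ref{ThFact}). This part is formal. The factorization is obtained as a fixed point of $D$, and the real question is how far that fixed point is from a single isotropy quotient.

Sections \ref{SecEvery} and \ref{SecHigher} answer this question, and are the core of the paper. We prove that \emph{every topos $\Qcal$ is of the form $D(\Ecal)$} (theorem \ref{ThEvery}), which solves the problem \cite[5.5]{H}. We then prove that \emph{for every topos $\Qcal$ and every ordinal $\alpha\geq 1$ there is an essentially anisotropic topos $\Ecal$ with $D^\alpha(\Ecal)\simeq\Qcal$} (theorem \ref{ThOrd}). It follows that no bound on the number of isotropy quotients in the factorization is possible. The closest earlier result is due to Funk, Hofstra and S.~Khan \cite{FHK}, who iterate the \'etale isotropy quotient transfinitely and show that every ordinal occurs as the length of that process. The phenomenon found here is a different one: on our examples both their process and the factorization of \cite{H} are trivial. Our construction combines the generic enumerations of Joyal and Tierney \cite{JT} with the idea behind the example \cite[3.5]{H}, where the classifying topos of inhabited objects is shown to have a trivial isotropy quotient.

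Section \ref{SecCompact} develops the theory for compact groups, whose existence is suggested in a footnote of \cite[5.5]{H}. We prove that \emph{the quotients by compact isotropy actions are exactly the separated hyperconnected morphisms} (theorem \ref{ThCompact}). This extends, to morphisms without a section, a description of pointed separated hyperconnected toposes due to Moerdijk and Vermeulen \cite{MV}. The other open problem of Henry, \cite[3.4]{H}, asks which subgroups of $I_\Ecal$ are relative isotropy groups. Here our answer is only partial: all compact subgroups and all locally positive subgroups are, but not all closed subgroups.

\bigskip

As in \cite{H}, toposes are bounded over a base elementary topos $\Scal$ with a natural number object, and limits of toposes are bicategorical. Sections \ref{SecFact} and \ref{SecEvery} are constructive and hold over any such base, sets and families being understood in its internal logic. In sections \ref{SecHigher} and \ref{SecCompact} the base is the classical category of sets. Paragraph numbers in \cite{H} refer to the arXiv version of June 2017.

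\section{Totally isotropic morphisms}\label{SecFact}

\block A \emph{point} of $\Ecal$ will mean any morphism $x:\Fcal\to\Ecal$. An automorphism $\theta$ of $x$ is a natural automorphism of $x^*$, with components $\theta_X$. Given $f:\Ecal\to\Tcal$, we say that $\theta$ is \emph{over} $\Tcal$ if it is the identity on the objects $f^*Y$. The group $I_{\Ecal/\Tcal}$ classifies points equipped with an automorphism over $\Tcal$, and $I_\Ecal=I_{\Ecal/\Scal}$.

We use the following facts about hyperconnected morphisms \cite[A4.6, B3.3, C3.1]{El}. A morphism $p$ is hyperconnected if and only if $p^*$ induces a bijection from subobjects of $A$ to subobjects of $p^*A$, for every $A$. Such morphisms are open surjections, and are stable under composition and pullback. Every morphism factors as a hyperconnected one followed by a localic one. We identify a hyperconnected quotient of $\Ecal$ with the image of its inverse image functor. These images are the full subcategories closed under finite limits, colimits, subobjects and quotients.

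We write $D_\Tcal(\Ecal)$ for the isotropy quotient of $\Ecal$ by $I_{\Ecal/\Tcal}$, and $D$ for $D_\Scal$. Thus
\[ X\in D_\Tcal(\Ecal)\iff \theta_X=\mathrm{id}\ \text{ for every automorphism $\theta$ over $\Tcal$ of a point of $\Ecal$.}\]
It is a hyperconnected quotient of $\Ecal$ through which $f$ factors \cite[3.1, 3.2]{H}.

\block\label{LemBasic}\begin{stat}{Lemma}
\begin{enumerate}
\item $\Ecal\to\Tcal$ is completely anisotropic if and only if $D_\Tcal(\Ecal)=\Ecal$.
\item Completely anisotropic morphisms include the localic ones, and are stable under composition and pullback.
\item If $\Qcal$ is a hyperconnected quotient of $\Ecal$ over $\Tcal$, then $D_\Tcal(\Qcal)\subset D_\Tcal(\Ecal)$.
\end{enumerate}
\end{stat}

\begin{proof}
A morphism $\Ecal\to\Tcal$ is completely anisotropic when every automorphism over $\Tcal$ of a point of $\Ecal$ is the identity. This gives (1) and stability under composition. If $f$ is localic, every object is a subquotient of some $f^*Y$, so the condition holds. An automorphism over $\Tcal'$ of a point of $\Ecal\times_\Tcal\Tcal'$ is just an automorphism over $\Tcal$ of the underlying point of $\Ecal$, which gives stability under pullback. For (3), an automorphism over $\Tcal$ of a point of $\Ecal$ restricts to an automorphism over $\Tcal$ of a point of $\Qcal$.
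\end{proof}

\block\begin{stat}{Definition}
A morphism $\Ecal\to\Tcal$ is totally isotropic if it is hyperconnected, and $\Tcal$ is the only hyperconnected quotient $\Qcal$ with $\Tcal\subset\Qcal\subset\Ecal$ for which $\Qcal\to\Tcal$ is completely anisotropic.
\end{stat}

\block\label{ThFact}\begin{stat}{Theorem}
The totally isotropic morphisms and the completely anisotropic morphisms form an orthogonal factorization system on the $2$-category of toposes. The factorization of $\Ecal\to\Tcal$ is
\[\Ecal\to D^\infty_\Tcal(\Ecal)\to\Tcal,\]
where $D^\infty_\Tcal(\Ecal)$ is the largest hyperconnected quotient of $\Ecal$ over $\Tcal$ which is completely anisotropic over $\Tcal$.
\end{stat}

\begin{proof}
A hyperconnected quotient is determined by the quotients of objects of a site that it contains, so there is only a set of them (compare \cite{Ro,Ho}). Those through which $\Ecal\to\Tcal$ factors are closed under intersection, and so form a complete lattice. By lemma \ref{LemBasic}, $D_\Tcal$ is an order preserving map of this lattice, whose fixed points are the quotients that are completely anisotropic over $\Tcal$. Tarski's theorem, which is constructive, provides a greatest fixed point $\Qcal_\infty=D^\infty_\Tcal(\Ecal)$. If $\Qcal_\infty\subset\Qcal\subset\Ecal$ and $\Qcal\to\Qcal_\infty$ is completely anisotropic, then so is $\Qcal\to\Tcal$, and hence $\Qcal=\Qcal_\infty$. So $\Ecal\to\Qcal_\infty$ is totally isotropic.

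Both classes are closed under composition with equivalences, so it remains to prove orthogonality. Let $l:\Acal\to\Bcal$ be totally isotropic and $\Ecal\to\Tcal$ completely anisotropic, and consider
\[\Hom(\Bcal,\Ecal)\longrightarrow\Hom(\Acal,\Ecal)\times_{\Hom(\Acal,\Tcal)}\Hom(\Bcal,\Tcal).\]
This functor is fully faithful because $l^*$ is. An object of its codomain is a morphism $\Acal\to\Ecal\times_\Tcal\Bcal$ over $\Bcal$. Let $\Acal\to\Qcal\to\Ecal\times_\Tcal\Bcal$ be its hyperconnected--localic factorization. By lemma \ref{LemBasic}, $\Qcal\to\Bcal$ is completely anisotropic, so it is an equivalence. The resulting morphism $\Bcal\simeq\Qcal\to\Ecal$ is the required diagonal.
\end{proof}

\block Every isotropy quotient $\Ecal\to\Tcal$ is totally isotropic. Indeed $D_\Tcal(\Ecal)=\Tcal$ by \cite[3.3]{H}, and $D^\infty_\Tcal(\Ecal)\subset D_\Tcal(\Ecal)$. For a general morphism, our factorization continues the one of \cite[4.11]{H}:
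\[\Ecal\to\Ecal_{I^+_{\Ecal/\Tcal}}\to D_\Tcal(\Ecal)\to D^\infty_\Tcal(\Ecal)\to\Tcal.\]

\section{Every topos is an isotropy quotient}\label{SecEvery}

Given $\Qcal$, we look for an extra structure on the points of $\Qcal$ with two properties. No non-trivial automorphism of a point of $\Qcal$ should preserve it. Yet it should have so many automorphisms of its own that nothing of it survives in the isotropy quotient.

\block\begin{stat}{Definition}
Let $M$ be an inhabited set and $M^*$ the set of finite sequences in $M$. A concordant family in $M$ is a set $J$ with a map $J\times\N\to M$, written $(j,n)\mapsto e_j(n)$, such that:
\begin{itemize}
\item[(A)] every $s\in M^*$ is an initial segment of some $e_j$;
\item[(B)] for all $j_1,\dots,j_k\in J$, $m\in M$ and $N\in\N$, there is an $n\geq N$ such that $e_{j_1}(n)=\dots=e_{j_k}(n)=m$.
\end{itemize}
\end{stat}

Distinct elements of $J$ may carry the same sequence. The axioms are geometric, so for an inhabited object $M$ of a topos $\Qcal$ there is a classifying topos
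\[w:\Wcal=\Wcal(\Qcal,M)\to\Qcal.\]
A point of $\Wcal$ is a point $q$ of $\Qcal$ together with a concordant family in $q^*M$. We also write $J$ for the universal family, and $M$ for $w^*M$.

\block\label{LemRigid}\begin{stat}{Lemma}
Every automorphism $\theta$ of a point of $\Wcal$ is the identity on $M$.
\end{stat}

\begin{proof}
We argue in the domain of the point. By naturality, $\theta(e_j(n))=e_{\theta j}(n)$. Let $m\in M$. By (A) there is some $j\in J$, and by (B) there is an $n$ with $e_j(n)=e_{\theta j}(n)=m$. Hence $\theta m=m$.
\end{proof}

From here up to \ref{LemOvert} we take $\Qcal$ as the base topos and work in its internal logic, so that $M$ is an inhabited set.

\block\label{Model} Let $h=(h_1,\dots,h_k)$, with $k\geq1$, be sequences in $M$ satisfying the conclusion of (B): for each $m$, they are simultaneously equal to $m$ at arbitrarily large places. Put
\[J(h)=\{1,\dots,k\}\times\{0,1\}\times M^*.\]
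Attach to $(a,\epsilon,s)$ the sequence obtained from $h_a$ by overwriting its first terms with $s$. This is a concordant family, and exchanging $\epsilon=0$ with $\epsilon=1$ is an automorphism of it, which we call the \emph{swap}.

Fix a map $\pi:\N\to\N$ with infinite fibers. If $g:\N\to M$ is onto, the single sequence $h=g\pi$ satisfies the above condition. The locale of surjections $\N\to M$ is presented by inhabited covers on the poset $M^*$, so its map to the base is an open surjection (see \cite[V.3]{JT} and \cite[C3.1]{El}). Over this locale we obtain a point of $\Wcal$ with a fixed-point-free automorphism of $J$. Hence $w$ is a surjection, and it is not an equivalence unless $\Qcal$ is degenerate.

\block\label{LemCells} Let $\approx$ be a decidable equivalence relation on $\{1,\dots,k\}$, and let $t_1,\dots,t_k\in M^N$ satisfy $t_a=t_b$ whenever $a\approx b$. The associated \emph{cell} is the subobject of $J^k$ defined by
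\[ j_a=j_b\ \text{ whenever } a\approx b,\qquad e_{j_a}\text{ begins with }t_a\ \text{ for all }a.\]
If $\approx$ is equality, we call the cell a \emph{box} and denote it by $[t]$. Every cell is isomorphic to a box. By (A), the map from a box to $1$ is an epimorphism.

\medskip
\begin{stat}{Lemma}
Every subobject of $J^k$ in $\Wcal$ is a union of cells. The morphism $w$ is hyperconnected.
\end{stat}

\begin{proof}
A subobject of $J^k$ is defined by a geometric formula. It is therefore a union of projections of subobjects defined by finite conjunctions of atomic formulas $j_a=j_b$ and $e_{j_a}(n)=m$ \cite[D1.3, D3.1]{El}. Such a conjunction is a union of cells: take for $\approx$ the relation generated by its equations, take $N$ larger than every $n$ occurring in it, and let $t$ range over the tuples compatible with $\approx$ and with the conditions $t_a(n)=m$. The image of a cell under the projection forgetting the last variable is the cell obtained by dropping that variable. This is clear if the variable is equivalent to another one, and follows from (A) otherwise. The first claim follows.

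For $k=0$ the only cell is $1$, so every subterminal object of $\Wcal$ comes from a truth value of the base. That truth value is unique because $w$ is a surjection. As this holds in the internal logic of $\Qcal$, the morphism $w$ is hyperconnected.
\end{proof}

\block\label{PropKey}\begin{stat}{Proposition}
$D_\Qcal(\Wcal)=\Qcal$.
\end{stat}

\begin{proof}
Let $X\in D_\Qcal(\Wcal)$. We show that $X$ is covered by its global sections. It is then a quotient of $w^*w_*X$, so it belongs to $\Qcal$ since $w$ is hyperconnected.

The subobjects of the powers of $J$ generate $\Wcal$, so the boxes do. It suffices to show that the image of any $f:[s]\to X$ is covered by global sections, where $[s]\subset J^k$ is a box and $k\geq1$. Let $R\subset[s]\times[s]\subset J^{2k}$ be the kernel pair of $f$.

Let $L$ be the locale classifying the tuples $h=(h_1,\dots,h_k)$ as in \ref{Model} such that each $h_a$ begins with $s_a$. For $t\in(M^N)^k$, let $L_t$ be the open where $h$ begins with $t$. The family $J(h)$ defines a point $x:\mathrm{Sh}(L)\to\Wcal$. The tuples
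\[u=((a,0,\emptyset))_{a\leq k},\qquad v=((a,1,\emptyset))_{a\leq k}\]
are global sections of $x^*[s]$, and the swap sends $u$ to $v$. The swap acts trivially on $x^*X$, so $f(u)=f(v)$, that is, $(u,v)\in x^*R$.

By lemma \ref{LemCells}, $R$ is the union of the cells it contains. The $2k$ entries of $(u,v)$ are pairwise distinct, so a cell which is not a box contains $(u,v)$ nowhere on $L$. A box $[t]\times[t']$ contains $(u,v)$ exactly on $L_t\cap L_{t'}$, and on this open $t=t'$ holds, since $t$ and $t'$ have the same length. Therefore
\[L=\bigcup\,\{L_t\mid [t]\times[t]\subset R\}.\]

By (B), the sequences carried by the universal element of $[s]$ define a morphism $\Wcal_{/[s]}\to\mathrm{Sh}(L)$. It pulls $L_t$ back to $[t]\cap[s]$. So $[s]$ is covered by boxes $[t]$ such that $[t]\times[t]\subset R$. On such a box, $f$ factors through the epimorphism $[t]\to1$, which gives a global section of $X$.
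\end{proof}

\block\label{LemOvert}\begin{stat}{Lemma}
Suppose that $M=\{0,1\}\sqcup M'$. Every isotropy action of a locally positive localic group $G$ in $\Wcal$ is trivial on $J$.
\end{stat}

\begin{proof}
Let $R\subset J^2$ be the subobject of pairs $(i,j)$ such that the open $G_{i,j}=\{g\mid gi=j\}$ is positive. As $G$ acts trivially on $M$ by lemma \ref{LemRigid}, $(i,j)\in R$ implies $e_i=e_j$. A box $[t]\times[t']$ of $J^2$ contains the box $[t0]\times[t'1]$, which has full support and is disjoint from $R$. So $R$ contains no box, and by lemma \ref{LemCells} it is contained in the diagonal. For each $i$, local positivity implies that $G$ is the union of the positive $G_{i,j}$. Hence $G=G_{i,i}$.
\end{proof}

\block\label{ThEvery}\begin{stat}{Theorem}
For every topos $\Qcal$ there is an essentially anisotropic topos $\Ecal$ whose quotient by its full localic isotropy group is equivalent to $\Qcal$. More precisely, there is a hyperconnected morphism $\Ecal\to\Qcal$ such that $D_\Tcal(\Ecal)=\Qcal$ for every morphism $\Qcal\to\Tcal$.
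\end{stat}

\begin{proof}
Let $B$ be a bound for $\Qcal$ over $\Scal$, and let $\Ecal=\Wcal(\Qcal,\{0,1\}\sqcup B)$. By lemma \ref{LemRigid}, an automorphism of a point of $\Ecal$ is the identity on $B$, hence on every object of $\Qcal$. So $I_\Ecal=I_{\Ecal/\Tcal}=I_{\Ecal/\Qcal}$, and proposition \ref{PropKey} gives $D_\Tcal(\Ecal)=\Qcal$. The group $I_\Ecal^+$ acts trivially on $\Qcal$, and on $J$ by lemma \ref{LemOvert}, so it is trivial.
\end{proof}

\block For a small example, let $\Qcal$ be the topos of $\Z/2$-sets and let $M$ be the regular action. The topos $\Ecal=\Wcal(\Qcal,M)$ classifies a set with two elements together with a concordant family in it. As above, $D(\Ecal)=\Qcal$, whose isotropy group is $\Z/2$. This answers \cite[5.5]{H} in the affirmative. It also shows that the composite $\Ecal\to\Qcal\to\Scal$ of two isotropy quotients need not be an isotropy quotient.

\section{Higher localic isotropy}\label{SecHigher}

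From now on $\Scal$ is the category of sets.

\block\label{PropTower} A \emph{tower of isotropy quotients} of $\Ecal$ over $\Tcal$ is a sequence $(\Ecal_\beta)$ of hyperconnected quotients over $\Tcal$, indexed by ordinals, such that $\Ecal_0=\Ecal$, each $\Ecal_{\beta+1}$ is an isotropy quotient of $\Ecal_\beta$, and $\Ecal_\lambda=\bigcap_{\beta<\lambda}\Ecal_\beta$ at limit ordinals. Applying $D_\Tcal$ at each step gives a tower $D^\beta_\Tcal(\Ecal)$.

\medskip
\begin{stat}{Proposition}
For every tower one has $D_\Tcal^\infty(\Ecal)\subset D_\Tcal^\beta(\Ecal)\subset\Ecal_\beta$, and the first inclusion is an equality for $\beta$ large enough. In particular, $\Ecal\to\Tcal$ is totally isotropic if and only if $\Tcal$ is a term of a tower of isotropy quotients of $\Ecal$.
\end{stat}

\begin{proof}
The group defining $\Ecal_{\beta+1}$ acts through $I_{\Ecal_\beta/\Tcal}$ by \cite[3.2]{H}, so $D_\Tcal(\Ecal_\beta)\subset\Ecal_{\beta+1}$. Both inclusions now follow by induction from lemma \ref{LemBasic}(3). The sequence $D^\beta_\Tcal(\Ecal)$ decreases in a set, so it reaches a fixed point of $D_\Tcal$. This fixed point is contained in $D^\infty_\Tcal(\Ecal)$, hence equal to it.
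\end{proof}

\block\label{Tree} Fix a topos $\Qcal$ and an ordinal $\alpha\geq1$. Present $\Qcal$ as the classifying topos of a geometric theory with a single sort $B$. We are going to iterate the construction of section \ref{SecEvery} along a well-founded tree.

Let $\tau$ be the set of finite strictly decreasing sequences of ordinals less than $\alpha$. The root is the empty sequence and has rank $\alpha$. Any other node $t$ has as its rank its last entry, and its parent $t^-$ is obtained by deleting that entry. A \emph{subtree} is a subset containing the root and closed under taking parents. A \emph{leaf} of a subtree is a node, other than the root, with no child in that subtree.

For a subtree $\sigma$, let $\Wcal_\sigma$ classify the following data: a point of $\Qcal$, whose underlying object is denoted by $J_\emptyset$, and, for each $t\in\sigma$ other than the root, a concordant family $J_t$ in $\{0,1\}\sqcup J_{t^-}$. If $t$ is a leaf of $\sigma$, then
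\begin{equation}\label{EqLeaf}
\Wcal_\sigma=\Wcal\big(\Wcal_{\sigma\setminus t},\ \{0,1\}\sqcup J_{t^-}\big).
\end{equation}

\block\begin{stat}{Lemma}
If $\rho\subset\sigma$ are subtrees, the forgetful morphism $\Wcal_\sigma\to\Wcal_\rho$ is hyperconnected.
\end{stat}

\begin{proof}
If $\sigma\setminus\rho$ is finite, this follows from \eqref{EqLeaf} and lemma \ref{LemCells}.

In general, let $A$ be a finite product of objects $J_t$ with $t\in\rho$. A subobject of $A$ in $\Wcal_\sigma$ is a union of subobjects defined by finitary formulas. Each of these involves finitely many sorts, so it comes from some $\Wcal_{\sigma'}$ with $\sigma'\setminus\rho$ finite, and hence from $\Wcal_\rho$. Since the subobjects of such products $A$ generate $\Wcal_\rho$, every subobject of an object coming from $\Wcal_\rho$ also comes from $\Wcal_\rho$.

It remains to see that the morphism is a surjection. Pass to the locale over $\Wcal_\rho$ of surjections $\N\to\{0,1\}\sqcup\coprod_{t\in\rho}J_t$, which covers $\Wcal_\rho$. There each $\{0,1\}\sqcup J_t$ with $t\in\rho$ has a specified enumeration, obtained by sending the other summands to $0$. By \ref{Model}, an enumeration of a set $M$ determines a concordant family with underlying set $\{0,1\}\times M^*$. It also determines an enumeration of $\{0,1\}\sqcup(\{0,1\}\times M^*)$. By induction on the length of $t$, we can therefore define $J_t$ for all $t\in\sigma\setminus\rho$. So this cover of $\Wcal_\rho$ lifts to $\Wcal_\sigma$.
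\end{proof}

We now regard all the $\Wcal_\sigma$ as full subcategories of $\Wcal_\tau$.

\block\label{LemInter}\begin{stat}{Lemma}
For every non-empty family $(\rho_i)$ of subtrees, $\bigcap_i\Wcal_{\rho_i}=\Wcal_{\bigcap_i\rho_i}$.
\end{stat}

\begin{proof}
We first show that $\Wcal_F\cap\Wcal_\rho\subset\Wcal_{F\cap\rho}$ for subtrees $F$ and $\rho$ with $F$ finite, by induction on the size of $F$. We may assume that $F\not\subset\rho$. Then $F$ has a leaf $t$ outside $\rho$, and $t$ is also a leaf of $\sigma=F\cup\rho$. Comparing the structures classified, we see that
\[\Wcal_\sigma=\Wcal_F\times_{\Wcal_{F\setminus t}}\Wcal_{\sigma\setminus t}.\]
Let $X\in\Wcal_F\cap\Wcal_\rho$, and let $\theta$ be an automorphism over $\Wcal_{F\setminus t}$ of a point $x:\Fcal\to\Wcal_F$. The pullback $\Fcal'\to\Fcal$ of the hyperconnected morphism $\Wcal_{\sigma\setminus t}\to\Wcal_{F\setminus t}$ is a surjection. Over $\Fcal'$, the point $x$ lifts to $\Wcal_\sigma$, and $\theta$ lifts to an automorphism over $\Wcal_{\sigma\setminus t}$. Since $X\in\Wcal_\rho\subset\Wcal_{\sigma\setminus t}$, the map $\theta_X$ is the identity over $\Fcal'$, hence over $\Fcal$. By \eqref{EqLeaf} and proposition \ref{PropKey}, $X\in\Wcal_{F\setminus t}$, and the induction hypothesis applies.

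Now let $X\in\bigcap_i\Wcal_{\rho_i}$. Like any object of $\Wcal_\tau$, it is a union of subquotients $Y$ of finite products of the $J_t$. Each such $Y$ lies in every $\Wcal_{\rho_i}$, and in $\Wcal_F$ for some finite subtree $F$. Applying the first part finitely many times, we find that $Y$ lies in $\Wcal_{F\cap\bigcap_i\rho_i}$. So $X\in\Wcal_{\bigcap_i\rho_i}$. The reverse inclusion is clear.
\end{proof}

\block\label{ThOrd}\begin{stat}{Theorem}
Let $\Qcal$ be a topos and $\alpha\geq1$ an ordinal. There is an essentially anisotropic topos $\Ecal$ such that $D^\alpha(\Ecal)\simeq\Qcal$. If $\Qcal$ is not degenerate, the quotients $D^\beta(\Ecal)$ for $\beta\leq\alpha$ are pairwise distinct.
\end{stat}

\begin{proof}
Let $\Ecal=\Wcal_\tau$. For $\beta\leq\alpha$, let $\tau_\beta$ be the subtree of nodes of rank at least $\beta$. Then $\tau_0=\tau$ and $\Wcal_{\tau_\alpha}=\Qcal$. We show by induction that $D^\beta(\Ecal)=\Wcal_{\tau_\beta}$. The limit steps follow from lemma \ref{LemInter}, so we need only prove that $D(\Wcal_{\tau_\beta})=\Wcal_{\tau_{\beta+1}}$ for $\beta<\alpha$.

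The leaves of $\tau_\beta$ are its nodes of rank $\beta$, and every node $u$ of larger rank is the parent of one of them. By \eqref{EqLeaf} and lemma \ref{LemRigid}, every automorphism of a point of $\Wcal_{\tau_\beta}$ is the identity on each such $J_u$. Hence $\Wcal_{\tau_{\beta+1}}\subset D(\Wcal_{\tau_\beta})$. Conversely, letting $t$ range over the leaves of $\tau_\beta$, proposition \ref{PropKey} and lemma \ref{LemInter} give
\[D(\Wcal_{\tau_\beta})\ \subset\ \bigcap_t D_{\Wcal_{\tau_\beta\setminus t}}(\Wcal_{\tau_\beta})\ =\ \bigcap_t\Wcal_{\tau_\beta\setminus t}\ =\ \Wcal_{\tau_{\beta+1}}.\]
If $\Qcal$ is not degenerate, then $\Wcal_{\tau_\beta\setminus t}\neq\Wcal_{\tau_\beta}$ by \ref{Model}, so the sequence decreases strictly.

Finally, $I^+_\Ecal$ acts trivially on $J_t$ when $t$ has positive rank, as we have just seen. When $t$ has rank $0$, it does so by \eqref{EqLeaf} and lemma \ref{LemOvert}. Hence $I^+_\Ecal$ is trivial.
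\end{proof}

\block\begin{stat}{Corollary}
For every ordinal $\alpha\geq1$ there is an essentially anisotropic topos for which the shortest tower of isotropy quotients ending in a completely anisotropic topos has length exactly $\alpha$.
\end{stat}

\begin{proof}
Take $\Qcal=\Scal$ in the theorem, so that $D^\alpha(\Ecal)=D^\infty(\Ecal)=\Scal$. If a term $\Ecal_\beta$ of a tower is completely anisotropic, then $\Ecal_\beta\subset D^\infty(\Ecal)$. By proposition \ref{PropTower} this forces $D^\beta(\Ecal)=\Scal$, so $\beta\geq\alpha$.
\end{proof}

\section{Compact isotropy}\label{SecCompact}

\block\label{Recall} A locale in $\Ecal$ is compact when its morphism to $\Ecal$ is proper. A morphism $\Ecal\to\Tcal$ is \emph{separated} when its diagonal $\Delta:\Ecal\to\Ecal\times_\Tcal\Ecal$ is proper. We use the following facts, for which see \cite{MV} and \cite[C3.1, C3.2, C5.1]{El}.
\begin{itemize}
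\item Proper morphisms have closed image. Proper morphisms and proper surjections are stable under pullback.
\item Open surjections and proper surjections are effective descent morphisms for objects.
\item For an open $U$ of a compact locale $G$, the truth value of ``$U=G$'' is preserved by inverse image functors. For $G$ locally positive, the same holds for ``$U$ is positive''.
\end{itemize}
Call a point \emph{Boolean} if its domain is the topos of sheaves on a complete Boolean algebra. In such a topos we may argue with excluded middle and choice. By Barr's theorem \cite{Ba}, every topos has a Boolean point which is a surjection.

Fix a small full generating subcategory $\Cb\subset\Ecal$ closed under finite limits. If $x$ and $x'$ are points with the same domain, the locale of isomorphisms $\psi:x^*\to x'^*$ has a basis consisting of the opens
\[\langle a,a'\rangle=\{\psi\mid\psi(a)=a'\},\qquad C\in\Cb,\ a\in x^*C,\ a'\in x'^*C.\]

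\block\label{Orbits} Let $G$ be a localic group in $\Ecal$ with an isotropy action, and let $G_x$ be its pullback along a point $x$. If $x$ is Boolean, the \emph{orbit} $Ga$ of $a\in x^*X$ is the set of those $b$ for which the open $\{g\in G_x\mid ga=b\}$ is not empty. Orbits are invariant, and a morphism of $\Ecal$ sends orbits onto orbits.

Suppose that $G$ is compact, so that orbits are finite. Let $K(X)$ be the object of Kuratowski finite subsets of $X$. It is preserved by inverse image functors, and a natural transformation between these functors acts on it by taking images of subsets. Let
\[K_G(X)=\{S\in K(X)\mid\text{the stabilizer of $S$ is all of $G$}\}.\]
This defines a functor $K_G:\Ecal\to\Ecal_G$. By \ref{Recall}, $x^*K_G(X)$ is the set of finite $G_x$-invariant subsets of $x^*X$. In particular it contains all orbits when $x$ is Boolean.

\block\label{LemIso}\begin{stat}{Lemma}
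Let $G$ be compact. Let $x$ and $x'$ be Boolean points of $\Ecal$ with the same domain, and let $\phi$ be an isomorphism between their restrictions to $\Ecal_G$. The locale $L$ of isomorphisms $x^*\to x'^*$ extending $\phi$ is compact and non-empty, and $\langle a,a'\rangle$ is non-empty in $L$ for every $a'\in\phi(Ga)$.
\end{stat}

\begin{proof}
Every subobject of $K_G(X)$ belongs to $\Ecal_G$, so $\phi$ preserves and reflects membership of it. In particular the finite set $\phi(Ga)\subset x'^*X$ is non-empty. For $f:X\to Y$, naturality of $\phi$ at $K_G(f)$ shows that $f$ maps $\phi(Ga)$ onto $\phi(Gf(a))$. Consider the locale
\[\Lambda=\varprojlim_{(C,a)}\phi(Ga),\]
the limit being taken over the cofiltered category of pairs $C\in\Cb$, $a\in x^*C$. It is a cofiltered limit of non-empty finite sets and surjections, so it is a non-empty Stone space and its projections are onto. It suffices to show that $\Lambda=L$.

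A generalized point of $\Lambda$ is a natural transformation $\psi:x^*\to x'^*$, defined on $\Cb$, such that $\psi(a)\in\phi(Ga)$ for all $a$. Since $\Cb$ generates, $\psi$ extends uniquely to $\Ecal$, and the extension has the same property. Every isomorphism $\psi$ extending $\phi$ is of this kind, since $\psi(a)\in\psi(Ga)=\phi(Ga)$. Conversely, let $\psi$ be a generalized point of $\Lambda$.
\begin{itemize}
\item $\psi$ extends $\phi$. For $X\in\Ecal_G$ we have $Ga=\{a\}$, and naturality of $\phi$ at the singleton map $X\to K_G(X)$ gives $\phi(Ga)=\{\phi(a)\}$.
\item $\psi$ is injective. If $\psi(a)=\psi(b)$, then $\phi(G(a,b))$ meets the diagonal of $x'^*X\times x'^*X$. This condition defines a subobject of $K_G(X\times X)$, so $G(a,b)$ also meets the diagonal. The diagonal is invariant, so $a=b$.
\item $\psi$ is surjective. Given $a'\in x'^*X$, let $S=\phi^{-1}(Ga')\in x^*K_G(X)$. By the first point the image $\psi(S)$ is $\phi(S)$, which contains $a'$.\qedhere
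\end{itemize}
\end{proof}

\block\label{ThCompact}\begin{stat}{Theorem}
For a morphism $p:\Ecal\to\Tcal$, the following conditions are equivalent:
\begin{enumerate}
\item $p$ is the quotient by an isotropy action of a compact localic group;
\item $p$ is hyperconnected and separated.
\end{enumerate}
When they hold, the diagonal of $p$ and the comparison map $I_\Ecal\to p^\sharp I_\Tcal$ to the pullback of $I_\Tcal$ are proper surjections.
\end{stat}

\begin{proof}
Suppose that $\Tcal=\Ecal_G$ with $G$ compact. The topos $\Pcal=\Ecal\times_\Tcal\Ecal$ carries a universal triple $(x,x',\phi)$, and $\Delta$ corresponds to the locale $L$ in $\Pcal$ of isomorphisms extending $\phi$. We must show that $L$ is compact.

Work in a slice of $\Pcal$, and let $\Ucal$ be a set of triples $(C,b,b')$ such that the opens $\langle b,b'\rangle$ cover $L$. Call $(C,a,S)$ a \emph{witness} if $C\in\Cb$, $a\in S\in x^*K_G(C)$, and for each $a'\in\phi(S)$ there is an arrow $f:C\to C'$ of $\Cb$ with $(C',f(a),f(a'))\in\Ucal$. A witness provides a finite subcover, because
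\[L=\bigcup_{a'\in\phi(S)}\langle a,a'\rangle\qquad\text{and}\qquad\langle a,a'\rangle\subset\langle f(a),f(a')\rangle.\]
The only universal quantifier in the definition of a witness ranges over a Kuratowski finite set, so the object of witnesses is preserved by inverse image functors. To prove it inhabited, we may therefore pull back along a surjective Boolean point.

There, by lemma \ref{LemIso}, finitely many members $(C_i,b_i,b_i')$ of $\Ucal$ suffice to cover $L$. Let $C=\prod_iC_i$, $a=(b_i)_i$ and $S=Ga$. For each $a'\in\phi(S)$, the open $\langle a,a'\rangle$ is non-empty, so it meets some $\langle b_i,b_i'\rangle$. This forces the $i$-th component of $a'$ to be $b_i'$. So $(C,a,S)$ is a witness, and (2) holds.

Suppose now that (2) holds. The image of $\Delta$ is the complement of an open $U$ of $\Pcal$. As $\Pcal\to\Tcal$ is hyperconnected, $U$ comes from an open $V$ of $\Tcal$. Then $p^*V=\Delta^*U=0$, so $V=0$. Thus $\Delta$ is a proper surjection. The comparison map is a pullback of $\Delta$ by \cite[2.11]{H}, so it is also a proper surjection. Likewise $I_{\Ecal/\Tcal}$, which is the pullback of $\Delta$ along itself, is compact.

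It remains to prove that every $X\in D_\Tcal(\Ecal)$ lies in $\Tcal$. We use descent, as in \cite[4.10]{H}. Let $\pi_1,\pi_2:\Pcal\to\Ecal$ be the projections. The kernel pair of $\Delta$ is $I_{\Ecal/\Tcal}$. To say that this group acts trivially on $X$ is to say that the identity map $\Delta^*\pi_1^*X\to\Delta^*\pi_2^*X$ is compatible with the descent data for $\Delta$. This map therefore descends to an isomorphism $\delta:\pi_1^*X\to\pi_2^*X$. The cocycle identity for $\delta$ holds after pullback along the diagonal $\Ecal\to\Ecal\times_\Tcal\Ecal\times_\Tcal\Ecal$. That diagonal is a composite of pullbacks of $\Delta$, hence a surjection, so the identity holds. Thus $X$ descends along the open surjection $p$.
\end{proof}

\block\begin{stat}{Corollary}
If $I_{\Ecal/\Tcal}$ is compact, then $D_\Tcal(\Ecal)\to\Tcal$ is completely anisotropic.
\end{stat}

\begin{proof}
Let $\Qcal=D_\Tcal(\Ecal)$, and let $\theta$ be an automorphism over $\Tcal$ of a point of $\Qcal$. Both $\Ecal\to\Qcal$ and its diagonal remain surjections under pullback. So, after a surjective change of domain, the point lifts to $\Ecal$ and $\theta$ lifts to an automorphism of the lifted point. This automorphism is over $\Tcal$, so it is the identity on $\Qcal$. Hence $\theta$ is the identity.
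\end{proof}

\block We turn to the problem \cite[3.4]{H}. A localic subgroup $G\subset I_\Ecal$ is contained in $\overline G=I_{\Ecal/\Ecal_G}$, and by \cite[3.2]{H} it is a relative isotropy group if and only if $G=\overline G$. The locally positive case of the next statement is a small complement to \cite[section 4]{H}.

\medskip
\begin{stat}{Proposition}
If a subgroup $G\subset I_\Ecal$ is compact or locally positive, then $G=I_{\Ecal/\Ecal_G}$. Consequently $G\mapsto\Ecal_G$ is a bijection from the compact subgroups of $I_\Ecal$ to the separated hyperconnected quotients of $\Ecal$, and from the locally positive subgroups to the connected atomic quotients.
\end{stat}

\begin{proof}
Let $x$ be a Boolean point of $\Ecal$, and suppose that $\langle a,a'\rangle$ is non-empty in $\overline G_x$, where $a,a'\in x^*C$. We claim that $a'\in Ga$. If $G$ is compact, this is because $Ga$ is an element of $x^*K_G(C)$, and so is fixed by $\overline G_x$. If $G$ is locally positive, the quotient of $C$ by the relation ``$\{g\mid ga=b\}$ is positive'' belongs to $\Ecal_G$ by the proof of \cite[4.3]{H}. So $a$ and $a'$ have the same image in it, and the claim follows from \ref{Recall}.

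Thus $G_x$ is dense in $\overline G_x$. In classical logic every localic subgroup of a localic group is closed \cite{IKPR}, so $G_x=\overline G_x$. It follows that a surjective Boolean point of the topos $\overline G$ factors through the subtopos $G$, whence $G=\overline G$. The bijections follow from theorem \ref{ThCompact} and its proof, and from \cite[4.4, 4.10]{H}.
\end{proof}

\block The proposition fails for closed subgroups. Let $\Ecal$ be the topos of sheaves on the Zariski spectrum of $\Z$ equipped with an automorphism $\gamma$. Its isotropy group is the constant discrete group $\Z$, acting through the powers of $\gamma$. Let
\[G=\coprod_{k\in\Z}V(k)=\{(\mathfrak p,k)\mid k\in\mathfrak p\}.\]
This is a closed subgroup of $I_\Ecal$, since $V(0)$ is the whole spectrum, $V(-k)=V(k)$ and $V(k)\cap V(l)\subset V(k+l)$. Its fiber at the generic point is trivial.

Let $X\in\Ecal_G$. A germ of $X$ at the generic point is represented by a section over an open set containing two distinct primes $\ell$ and $\ell'$. This section is fixed by $\gamma^\ell$ near $\ell$, and by $\gamma^{\ell'}$ near $\ell'$. Both neighborhoods contain the generic point, so the germ is fixed by $\gamma$. Hence the generic fiber of $\overline G$ is all of $\Z$, and $G$ is not a relative isotropy group.

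\medskip
We have not found an intrinsic condition on a general subgroup of $I_\Ecal$ that is equivalent to $G=\overline G$. In this generality the problem \cite[3.4]{H} remains open.

\end{document}
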